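\documentclass[aps,prd,twocolumn,nofootinbib,floatfix,10pt]{revtex4-2}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\lz}{l_0}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Completeness along arbitrary curves\\ in the T-duality black hole and other static geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer two questions about the regularity of static black holes. First, we show that the string T-duality black hole, whose radial geodesics are known to be complete, is singularity-free in the sense of Schmidt and of Hawking and Ellis: every curve of finite generalised affine length has an endpoint (b-completeness). This holds for all masses, including the extremal one. The Killing vector and a conformal Killing--Yano two-form obey a closed linear system along any curve, which controls parallel frames across the horizons and through the centre. Completeness follows for all geodesics, for observers of bounded acceleration and for London photon rays of any angular momentum, together with an exponential bound on tidal forces. Second, we give an exact criterion for metrics $-f(x)\dd v^2+2\dd v\dd x+r(x)^2\dd\Omega^2$ with isolated horizons and with $r$ growing linearly at infinity. A b-complete $C^{1,1}$ extension exists if and only if the Kretschmann scalar is bounded at the centre and $\int^\infty\dd X/(X\sqrt{W})$ diverges, where $W(X)$ is the larger of $1$ and the supremum of $|f'|/2r$ over $|x|\leq X$. Necessity is proved with a curve that amplifies the boost of its own parallel frame. A bounded Kretschmann scalar is therefore sufficient, without analyticity or parity, whereas completeness for geodesics and for bounded acceleration is not.
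\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The singularity theorems predict incomplete causal geodesics~\cite{Penrose,HE}, and regular black holes~\cite{Bardeen,Dymnikova,Hayward,SV} are usually tested against that prediction~\cite{CR,Zhou}. Passing this test does not exclude singularities. Geroch found a geodesically complete spacetime in which an observer of bounded acceleration disappears after a finite proper time~\cite{Geroch}. Schmidt then used parallel frames to assign a length to every curve~\cite{Schmidt}, and Hawking and Ellis call a spacetime singularity-free when each curve of finite length has an endpoint~\cite{HE}. This property, b-completeness, implies completeness for geodesics and for bounded acceleration. It is hard to verify, because a general curve has no conserved quantities and its frame can be boosted without limit.

Our main example is the string T-duality black hole~\cite{NSW}, which has the Bardeen metric with a zero-point length $\lz$ in place of the charge. Jusufi and Nicolini studied its radial observers falling from rest at infinity~\cite{JN}. Jusufi recently proved completeness for radial observers of every energy, for radial light rays and for radial rays of photons with a London mass~\cite{Jusufi}. That analysis assumes a maximal extension, and it crosses the centre by using the analyticity and parity of the lapse.

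Related work also treats special families of curves. Zhou and Modesto examined geodesics continued to negative radius and counted the Bardeen metric among the complete ones~\cite{Zhou}. Hu, Lan and Miao argued from radial infall that finite curvature and geodesic completeness are equivalent for one-function metrics~\cite{Hu}. Curvature and differentiability at the centre are analysed in Refs.~\cite{AS,WB,TAL}. Accelerated observers were treated in two wormhole geometries by Olmo, Rubiera-Garcia and Sanchez-Puente~\cite{Olmo}, and by Punzi, Schuller and Wohlfarth under sectional-curvature bounds that exclude black holes~\cite{Punzi}. In two dimensions, Bavard and Mounoud constructed the universal extension of a surface with a Killing field~\cite{BM}, and Mehidi studied its geodesic completeness~\cite{Mehidi}. We know of no proof of b-completeness for the standard regular black holes, and of no criterion for it.

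Here we obtain a necessary and sufficient condition for b-completeness of static, spherically symmetric metrics whose areal radius grows linearly at infinity. It allows two independent metric functions and horizons of any multiplicity. The T-duality metric satisfies it, so the completeness statements of Ref.~\cite{Jusufi} extend to all curves, on an extension that we construct and show to be unique.

The main tool is the nonrotating form of the principal conformal Killing--Yano tensor~\cite{FKK}. Its use for parallel transport along geodesics goes back to Marck~\cite{Marck}. The prolongation of such tensors to a closed system~\cite{Semmelmann} and the use of Killing fields in completeness proofs~\cite{RS} are also known. We apply the closed system along arbitrary curves, once to bound the frame and once, as a control system, to make it diverge.

Section~\ref{sec:geometry} states the criterion and builds the extension. Sections~\ref{sec:suff} and~\ref{sec:nec} prove sufficiency and necessity. Section~\ref{sec:tdual} treats observers and photons in the T-duality black hole, and Sec.~\ref{sec:contrast} compares other geometries. The signature is $(-,+,+,+)$, Newton's constant and the speed of light are set to one, and lengths are measured in a fixed unit. The letter $C$ denotes a positive constant that may change from line to line.

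\section{Static black holes and their maximal extension}
\label{sec:geometry}

\subsection{Geometry}

In ingoing coordinates a static, spherically symmetric metric reads
\begin{equation}
\dd s^2=-f(x)\,\dd v^2+2\,\dd v\,\dd x+r(x)^2\dd\Omega^2 ,
\label{eq:metric}
\end{equation}
where $x\in I$ is an affine parameter of the radial light rays. We call this spacetime $\cM_0=\R\times I\times S^2$, and a prime denotes $\dd/\dd x$. We assume the following.
\begin{itemize}
\item[(1)] The functions $f$ and $r>0$ are smooth on $I$, and the zeros of $f$ are isolated.
\item[(2)] Either $I=(0,\infty)$ and $r\to0$ as $x\to0$ (a centre), or $I=\R$ (a bounce or wormhole).
\item[(3)] For large $|x|$, $|r'|\leq C$ and $r\geq|x|/C$.
\end{itemize}
The usual asymptotically flat, de Sitter and anti-de Sitter ends satisfy (3). The T-duality metric has $r=x$ and
\begin{equation}
f=1-\frac{2Mr^2}{(r^2+\lz^2)^{3/2}},\qquad M,\lz>0 .
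\label{eq:fT}
\end{equation}

A central role is played by
\begin{equation}
w=\frac{f'}{2r},\qquad W(X)=\max\Bigl\{1,\ \sup_{|x|\leq X}|w(x)|\Bigr\}.
\label{eq:w}
\end{equation}
The Kretschmann scalar is a sum of squares,
\begin{align}
K={}&f''^{\,2}+8(wr')^2+8\Bigl(\frac{fr''}{r}+wr'\Bigr)^2\nonumber\\
&+4\Bigl(\frac{1-fr'^{\,2}}{r^2}\Bigr)^2 .
\label{eq:K}
\end{align}

\subsection{The completeness criterion}

Let $\gamma$ be a piecewise $C^1$ curve on a half-open parameter interval, with tangent $T$, and let $e_a$ be an orthonormal frame parallel along it. We write $|\cdot|$ for the Euclidean norm of components in this frame. The generalised affine length, or b-length, of $\gamma$ is
\begin{equation}
s=\int|T|\,\dd\lambda .
\end{equation}
Its finiteness does not depend on the initial frame. A spacetime is \emph{b-complete} if every curve of finite b-length has an endpoint~\cite{Schmidt,HE}.

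An extension of $\cM_0$ is a Hausdorff Lorentzian manifold that contains $\cM_0$ as a smoothly and isometrically embedded open set. It is $C^{1,1}$ if its metric has locally Lipschitz first derivatives. Geodesics are then unique and the curvature is locally bounded.

\medskip
\noindent\textbf{Theorem.} \emph{Under assumptions (1)--(3), $\cM_0$ has a b-complete $C^{1,1}$ extension if and only if}
\begin{itemize}
\item[(a)] \emph{$K$ is bounded as $x\to0$, when there is a centre, and}
\item[(b)] \emph{the function $W$ satisfies}
\begin{equation}
\int_1^\infty\frac{\dd X}{X\sqrt{W(X)}}=\infty .
\label{eq:criterion}
\end{equation}
\end{itemize}
\emph{In that case the spacetime $\cM$ constructed below is such an extension, and the parallel frame also converges along every curve of finite b-length.}
\medskip

We shall see that (a) makes $w$ bounded near the centre, so that $W$ is finite.

\subsection{Continuation across the horizons}
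\label{sec:horizons}

The gluing follows Walker~\cite{Walker} and Bavard and Mounoud~\cite{BM}. We give the details because the proof uses two properties of the result.

The zeros of $f$ divide $I$ into intervals $I_j$. On each, let $z(x)$ be a primitive of $1/f$. The intervals form a chain, so the constants can be chosen one after another to make $z-(2\kappa_h)^{-1}\ln|x-x_h|$ smooth across every simple zero $x_h$, where $\kappa_h=f'(x_h)/2$.

A \emph{ribbon} is the strip $\R\times I$ with metric $q=-f\dd v^2+2\dd v\dd x$. Take one ribbon for each finite set $\sigma$ of the intervals $I_j$. When two labels differ by the single interval $I_j$, identify the parts of the two ribbons over $I_j$ through the isometry
\begin{equation}
\tilde v=2z(x)-v .
\label{eq:glue}
\end{equation}
A point with $f\neq0$ then lies in exactly two ribbons, and a horizon point in exactly one. The map~\eqref{eq:glue} reverses both $\partial_v$ and $\dd v\wedge\dd x$. The Killing field and the area form
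\begin{equation}
\xi=(-1)^{|\sigma|}\partial_v,\qquad
\epsilon=(-1)^{|\sigma|}\dd v\wedge\dd x
\end{equation}
are therefore globally defined.

For a simple zero $x_h$, let $I_h$ be the union of $x_h$ and its two adjacent intervals. On $I_h$ the function $\Theta=\operatorname{sgn}(x-x_h)\,e^{2\kappa_hz}$ is smooth, with $\Theta'=2\kappa_h\Theta/f>0$. The coordinates $V=e^{\kappa_hv}$ and $U=\Theta e^{-\kappa_hv}$ give
\begin{equation}
q=2F\,\dd U\dd V,\qquad \partial_v=\kappa_h(V\partial_V-U\partial_U),
\label{eq:kruskal}
\end{equation}
where $F=1/(\kappa_h\Theta')$ is a smooth, nonvanishing function of $UV=\Theta$. The map~\eqref{eq:glue} sends $(U,V)$ to $(V,U)$ where $UV>0$, and to $(-V,-U)$ where $UV<0$. Four ribbons whose labels differ only in the two adjacent intervals thus fill the four half-planes of a Kruskal domain $\{UV\in\Theta(I_h)\}$. We add the origin of each such domain.

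The resulting surface is Hausdorff. Points with different $x$ are separated by $x$. Two points over the same regular value or simple zero lie in a common chart or in disjoint charts. Over a degenerate zero, points of different ribbons have disjoint neighbourhoods, since an identification requires $v+\tilde v=2z(x)$ and $|z|\to\infty$ there.

Let $Q$ be the universal cover of this surface. Ribbons and Kruskal domains are simply connected and lift to $Q$, which has the following properties.
\begin{itemize}
\item[(E1)] For each of the two null line fields, the set where $\xi$ is not orthogonal to it is a disjoint union of ribbons. In these ribbons the line field is spanned by $\partial_x$.
\item[(E2)] For a simple zero, $x^{-1}(I_h)$ is a disjoint union of Kruskal domains. The origins of such domains are the only zeros of $\xi$.
\end{itemize}
To see (E1), note that $\iota_{\partial_x}\epsilon=-(-1)^{|\sigma|}\partial_x^\flat$. Hence $\partial_x$ spans one null line field on the even ribbons and the other on the odd ones, and $q(\xi,\partial_x)=\pm1$. Ribbons of equal parity are disjoint. A point outside all even ribbons is either a zero of $\xi$ or a horizon point of an odd ribbon. In the second case $\xi$ is null and transverse to $\partial_x$, so it lies along the even line field and is orthogonal to it. The same holds with the parities exchanged.

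We give $Q\times S^2$ the metric $g=q+r^2\dd\Omega^2$. If $I=\R$, this is $\cM$.

\subsection{Continuation through the centre}
\label{sec:centre}

Suppose that there is a centre and that (a) holds. Each square in Eq.~\eqref{eq:K} is then bounded as $x\to0$. The last one gives $fr'^{\,2}=1+O(r^2)$, so $f>0$ and $r'>0$ near the centre. Put $\alpha=\sqrt f$, and let $\varrho$ be the proper distance from the centre, $\dd\varrho=\dd x/\alpha$. Then $r_\varrho=\alpha r'=1+O(r^2)$, so $r=\varrho+O(\varrho^3)$. The other three squares give
\begin{align}
r_{\varrho\varrho}&=fr''+rwr'=O(\varrho),\nonumber\\
(\ln\alpha)_\varrho&=rwr'/r_\varrho=O(\varrho),\\
\alpha_{\varrho\varrho}/\alpha&=f''/2=O(1).\nonumber
\end{align}
It follows that $\alpha\to\alpha_0>0$, that $r'\to1/\alpha_0$, and that $w$ is bounded near the centre.

With $t=v-z$ and Cartesian coordinates $\mathbf y$ of length $\varrho$, the metric becomes
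\begin{equation}
-\alpha^2\dd t^2+\dd\mathbf y^2
+\Bigl(\frac{r^2}{\varrho^2}-1\Bigr)\Bigl[\dd\mathbf y^2-\frac{(\mathbf y\cdot\dd\mathbf y)^2}{\varrho^2}\Bigr].
\label{eq:cart}
\end{equation}
For $j=0,1,2$, the $j$th $\varrho$-derivatives of $\alpha^2-\alpha_0^2$ and of $r^2/\varrho^2-1$ are $O(\varrho^{2-j})$. The metric~\eqref{eq:cart} is therefore $C^{1,1}$ across $\mathbf y=0$. We obtain $\cM$ by adding the line $\mathbf y=0$ to each innermost block of $Q\times S^2$. No parity condition has been used.

\section{Transport equations and b-completeness}
\label{sec:suff}

\subsection{A closed linear system}

Define the two-form $h=r\epsilon$. In an even ribbon $\xi^\flat=\dd x-f\dd v$, and one finds
\begin{equation}
\begin{split}
&\iota_\xi\epsilon=\dd x,\qquad h_{ab}h^{ab}=-2r^2,\\
&\dd x\otimes\dd x-\xi^\flat\otimes\xi^\flat=fq .
\end{split}
\label{eq:alg}
\end{equation}
The derivatives of $\xi$ and $h$ close on one another:
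\begin{equation}
\nabla_a\xi_b=w\,h_{ab},\qquad
\nabla_ch_{ab}=r'\,(g_{ca}\xi_b-g_{cb}\xi_a).
\label{eq:closed}
\end{equation}
The first relation follows from Killing's equation and $\dd\xi^\flat=f'\epsilon$. For the second, let $i,j,l$ refer to $Q$ and $A,B$ to the sphere. Up to antisymmetry, the nonzero components of $\nabla h$ are
\begin{equation}
\nabla_lh_{ij}=r'(\partial_lx)\epsilon_{ij},\qquad
\nabla_Ah_{Bj}=r'g_{AB}(\nabla^ix)\epsilon_{ij}.
\end{equation}
In the coordinates $(v,x)$ one checks that $(\partial_lx)\epsilon_{ij}=g_{li}\xi_j-g_{lj}\xi_i$ and $(\nabla^ix)\epsilon_{ij}=\xi_j$, which proves the claim.

Equations~\eqref{eq:alg} and~\eqref{eq:closed} are unchanged when $\xi$ and $\epsilon$ are both reversed, so they hold on all of $Q\times S^2$. At a centre, $\xi=\pm\partial_t$ and $h=\pm(\alpha r/\varrho)\,\dd t\wedge(\mathbf y\cdot\dd\mathbf y)$ are $C^1$. Equation~\eqref{eq:closed} extends there by continuity, since $w$ is bounded and $h$ vanishes.

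Along an arbitrary curve the components in a parallel frame thus obey
\begin{equation}
\dot h_{ab}=r'\,(T_a\xi_b-T_b\xi_a),\qquad
\dot\xi_a=w\,T^ch_{ca}.
\label{eq:transport}
\end{equation}
Neither the acceleration nor the causal character of the curve appears. In the rest of this section the parameter is the b-length, so $|T|=1$, and differential relations hold almost everywhere. With $|h|^2=\sum_{a<b}h_{ab}^2$ we have
\begin{equation}
|\dot h|\leq|r'|\,|\xi|,\qquad |\dot\xi|\leq|w|\,|h|,\qquad r\leq|h| .
\label{eq:ineq}
\end{equation}

\subsection{Curves of bounded radius}
\label{sec:bounded}

\noindent\textbf{Lemma.} \emph{Assume (a). If a curve in $\cM$ has finite b-length and $x$ is bounded along it, then the curve and its parallel frame converge.}
\medskip

The coefficients $r'$ and $w$ are bounded along such a curve. By Eq.~\eqref{eq:ineq} and Gronwall's inequality, $\xi_a$ and $h_{ab}$ are bounded and Lipschitz, so they converge. By Eq.~\eqref{eq:alg}, $r$ tends to a limit $r_\infty$.

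In each case below we find a chart that contains a final segment of the curve and in which the vectors $e_a$ have bounded components. The coordinate velocity is then bounded, so the coordinates converge, and the limit will be seen to lie in the chart. The Christoffel symbols are bounded near that point, so the frame converges too.

\emph{The centre, $r_\infty=0$.} Here $x\to0$, and a final segment lies in one chart~\eqref{eq:cart}, with $\mathbf y\to0$. Near $\mathbf y=0$ the positive metric $g+2\xi^\flat\otimes\xi^\flat/f$ is uniformly equivalent to $\dd t^2+\dd\mathbf y^2$. Since $\xi_a$ is bounded, so are the coordinate components of $e_a$.

Now let $r_\infty>0$. On a final segment $\epsilon=h/r$ has bounded frame components. So do $\dd x=\iota_\xi\epsilon$ and the projector $\Pi^a{}_b=\epsilon^a{}_c\epsilon^c{}_b$ onto $Q$. Hence $x$ tends to some $x_\infty\in I$. The angular parts $e_a-\Pi e_a$ have bounded length, so the position on $S^2$ converges. It remains to control the motion in $Q$.

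Let $n_\pm$ be null vectors tangent to $Q$, parallel for $q$ along the projected curve, with $g(n_+,n_-)=-1$. In the warped product they satisfy
\begin{equation}
\nabla_Tn_\pm=\frac{r'}{r}\,\dd x(n_\pm)\,(T-\Pi T).
\end{equation}
This is a linear equation with bounded coefficients, so $|n_\pm|$ is bounded. Put $p_\pm=g(\xi,n_\pm)$. Then $\xi=-p_-n_+-p_+n_-$ and $f=2p_+p_-$. Moreover $\dot p_\pm=\tfrac12f'\epsilon(T,n_\pm)$ and $\dot x=\epsilon(\xi,T)$, so
\begin{equation}
|\dot p_\pm|\leq C|f'|,\qquad |\dot x|\leq C(|p_+|+|p_-|).
\label{eq:pdot}
\end{equation}
In particular $p_\pm$ converge. Two cases remain.

\emph{At least one limit is nonzero.} Let it be that of $p_+$. By (E1) a final segment stays in a single ribbon, where $n_+=\pm p_+\partial_x$. Thus $\dd v=\partial_x^\flat=\pm n_+^\flat/p_+$ has bounded frame components. The chart $(v,x)$ covers all of $\R\times I$ and so contains the limit.

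\emph{Both limits vanish.} Then $f(x_\infty)=0$. Suppose that this zero is degenerate, so that $|f'|\leq C|x-x_\infty|$. By Eq.~\eqref{eq:pdot},
\begin{equation}
Z=|p_+|+|p_-|+|x-x_\infty|
\end{equation}
obeys $|\dot Z|\leq CZ$. Since $Z\to0$ at a finite value of $s$, it vanishes on a final segment. Then $\xi=0$ over a degenerate zero, which contradicts (E2).

The zero is therefore simple, and a final segment lies in one Kruskal domain, with $UV\to0$. After relabelling, $n_+=\nu\,\partial_U$ and $n_-=-\partial_V/(\nu F)$. Parallel transport in the metric~\eqref{eq:kruskal} gives
\begin{equation}
\frac{\dot\nu}{\nu}=-\frac{\dd\ln|F|}{\dd(UV)}\,V\dot U,\qquad
|V\dot U|=\frac{|p_+\,g(T,n_-)|}{|\kappa_hF|}.
\end{equation}
Hence $\ln|\nu|$ is bounded. The forms $\dd U=-\nu\,n_-^\flat$ and $\dd V=n_+^\flat/(\nu F)$ then have bounded frame components. The limit has $UV=0$ and lies in the domain. This proves the Lemma.

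\subsection{A bound on the radius}
\label{sec:radius}

Assume (a) and (b). By (3) and Sec.~\ref{sec:centre}, $|r'|\leq P$ on all of $I$ for some constant $P$. There is also a constant $B\geq1$ with $|x|\leq B(1+r)\leq B(1+|h|)$. Consider the comparison system
\begin{equation}
\dot H=P\,\Xi,\qquad \dot\Xi=W(BH)\,H,
\label{eq:comp}
\end{equation}
with $H(0)>1+|h(0)|$ and $\Xi(0)>|\xi(0)|$. Because $W$ is nondecreasing, the integrated form of Eq.~\eqref{eq:ineq} shows that $1+|h|<H$ and $|\xi|<\Xi$ cannot fail at a first instant. They hold as long as the solution exists.

Equation~\eqref{eq:comp} gives $P\Xi\dot\Xi=W(BH)H\dot H$, and hence $P\Xi^2\leq P\Xi(0)^2+W(BH)H^2$. Therefore $\dot H\leq CH\sqrt{W(BH)}$, that is,
\begin{equation}
s\geq\frac1C\int_{BH(0)}^{BH(s)}\frac{\dd X}{X\sqrt{W(X)}}.
\end{equation}
By (b), $H$ stays finite for finite $s$. Thus $x$ is bounded on every curve of finite b-length, and the Lemma applies. This proves sufficiency.

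\subsection{Geodesics and accelerated observers}
\label{sec:observers}

We recall how the weaker notions of completeness follow~\cite{HE,Dodson}. The tangent of a geodesic has constant frame components, so a finite affine length gives a finite b-length. Once the curve and its frame converge, the geodesic equation continues the geodesic uniquely.

For a timelike curve with unit tangent $T$, let $\mathsf a$ be the magnitude of the acceleration. Splitting the acceleration along and across the spatial velocity in the parallel frame gives
\begin{equation}
\Bigl|\frac{\dd T}{\dd\tau}\Bigr|\leq\mathsf a\,|T| .
\label{eq:acc}
\end{equation}
If the proper time and $\int\mathsf a\,\dd\tau$ are finite, then the components of $T$ converge and the b-length is finite. Under (a) and (b), such an observer therefore has an endpoint and a limiting velocity.

\section{Frame amplification and incompleteness}
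\label{sec:nec}

Condition (a) is clearly necessary. The null geodesic with fixed $v$ and angles reaches $x=0$ at finite affine parameter. In a b-complete $C^{1,1}$ extension it has an endpoint, near which $K$ is bounded.

Suppose now that (a) holds and (b) fails. We construct a curve in $\cM_0$ that has finite b-length and no endpoint in any extension.

\subsection{A control system for the frame}

The curve will lie in the totally geodesic equatorial hypersurface of $\cM_0$. Let $k$ be a null vector and $m$ a unit vector orthogonal to it, both tangent to this hypersurface and parallel along the curve. Define
\begin{equation}
E=-g(\xi,k),\qquad b=\frac{h(k,m)}{E},\qquad \chi=\frac{g(\xi,m)}{E}.
\end{equation}
We shall keep $E>0$ and $b>0$. The vector $\hat m=m+\chi k$ is orthogonal to $\xi$. We steer the curve by prescribing its tangent,
\begin{equation}
T=c\,k+u\,\hat m ,
\label{eq:control}
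\end{equation}
with two control functions $c$ and $u$. Since $k$ and $m$ are parallel,
\begin{equation}
|T|\leq C\bigl[\,|c|+|u|(1+|\chi|)\bigr].
\label{eq:cost}
\end{equation}

Let $k_\varphi$ and $m_\varphi$ be the orthonormal angular components. Then $q(k,k)=-k_\varphi^2$, $q(k,m)=-k_\varphi m_\varphi$ and $q(m,m)=1-m_\varphi^2$. These give
\[
\epsilon(k,m)^2=q(k,m)^2-q(k,k)\,q(m,m)=k_\varphi^2 ,
\]
so $k_\varphi^2=E^2b^2/r^2$, and $b$ is the impact parameter of $k$. We take $k$ ingoing. Equation~\eqref{eq:alg} and the relation $q(k,k)=\dd v(k)[\dd x(k)-E]$ then give
\begin{equation}
\dd x(k)=-ES,\qquad \dd v(k)=\frac{Eb^2}{r^2(1+S)},
\label{eq:kcomp}
\end{equation}
where $S=(1-fb^2/r^2)^{1/2}$. From $g(\xi,\hat m)=0$ and $\epsilon(k,\hat m)=Eb/r$ we obtain
\begin{equation}
\dd x(\hat m)=\frac{fb}{r},\qquad \dd v(\hat m)=\frac br .
\label{eq:mcomp}
\end{equation}

Contracting Eq.~\eqref{eq:transport} with $k$ and $m$ yields $\dd(Eb)/\dd\lambda=ur'E$, $\dot E=uwEb$ and $\dd(E\chi)/\dd\lambda=(c+u\chi)wEb$. The motion therefore reduces to the closed system
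\begin{align}
\dot x&=-cES+\frac{ufb}{r},\qquad
\dot v=\frac{cEb^2}{r^2(1+S)}+\frac{ub}{r},\nonumber\\
\dot b&=u(r'-wb^2),\qquad \dot E=uwbE,\qquad \dot\chi=cwb .
\label{eq:system}
\end{align}

We use two kinds of segment, always with $|f|b^2\leq r^2/2$, so that $S\geq1/\sqrt2$.

\emph{Transfer.} Take $u=0$ and $c=\pm1/E$. The curve follows a null geodesic, forwards or backwards, with $b$ and $E$ constant. Moving a distance $\Delta x$ costs $\int|c|\,\dd\lambda\leq\sqrt2\,|\Delta x|/E$, which is small when $E$ is large.

\emph{Hold.} Take $u=\pm1$ and $c=ufb/(rES)$. Then $x$ is constant, while $b$ and $E$ change.

Each segment is a solution of a smooth differential equation for the position and the pair $(k,m)$. Equations~\eqref{eq:kcomp} and~\eqref{eq:mcomp}, with the normalisation of $k$ and $m$, bound all their components in terms of the variables in Eq.~\eqref{eq:system}. The segments used below therefore exist and stay in $\cM_0$.

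\subsection{One cycle}

Fix $x_0$ with $r'(x_0)\neq0$; such a point exists by (3). The curve will stay in $I_*=\R$ if there is no centre, and in $I_*=[x_0,\infty)$ otherwise. On $I_*$ we have $|r'|\leq P$, and $r$ is comparable to $1+|x|$.

For a number $\delta>0$, to be fixed below, set
\begin{equation}
W_n=\min\{W(e^{\delta n}),\,n^4\}.
\end{equation}
Since (b) fails, $W$ is unbounded and $W_n$ increases to infinity. The integral test gives
\begin{equation}
\sum_nW_n^{-1/2}<\infty .
\label{eq:sum}
\end{equation}

For large $n$ there is a point of $I_*$ with $|x|\leq e^{\delta n}$ at which $|w|\geq W_n$. Moving from $x_0$ towards it, let $x_n$ be the first point where $|w|=W_n$. Then $|x_n|\leq e^{\delta n}$ and $|x_n|\to\infty$. Between $x_0$ and $x_n$ we have $|w|\leq W_n$ and
\begin{equation}
|f|\leq|f(x_0)|+2W_n\Bigl|\int_{x_0}^xr\,\dd x\Bigr|\leq AW_nr^2,
\label{eq:fbound}
\end{equation}
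where $A\geq1$ depends on neither $n$ nor $\delta$. Put
\begin{equation}
b_n=(8AW_n)^{-1/2},\qquad \eta=\frac{1}{64A(P+1)},
\end{equation}
and choose $\delta=\eta/2$. For $0<b\leq2b_n$, both $|f|b^2/r^2$ and $|w|b^2$ are at most $1/2$ between $x_0$ and $x_n$.

Cycle $n$ starts at $x_0$ with $b=b_n$ and has four steps.

(1) Transfer to $x_n$.

(2) Hold with $u=\operatorname{sgn}w(x_n)$ for a parameter time $b_n/[2(P+1)]$. Since $|\dot b|\leq P+1$, $b$ stays in $[b_n/2,3b_n/2]$. The logarithm of $E$ increases by at least $W_nb_n^2/[4(P+1)]=2\eta$.

(3) Transfer back to $x_0$.

(4) Hold, with the sign of $u$ that moves $b$ towards $b_{n+1}\leq b_n$, until that value is reached. For large $n$ we have $|\dot b|\geq|r'(x_0)|/2$, so this takes a time at most $3b_n/|r'(x_0)|$. The change of $\ln E$ is $O(b_n^2)$, and it is smaller than $\eta$ in magnitude for large $n$.

Each cycle thus multiplies $E$ by at least $e^\eta$. We start at a sufficiently large $n$, with $E=1$ and with $k$ given by Eq.~\eqref{eq:kcomp}, and perform all later cycles in turn.

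\subsection{Total length}

Throughout cycle $n$ we have $E\geq e^{\eta n}/C$. The holds last a time $O(b_n)$. During them Eq.~\eqref{eq:fbound} gives $|c|\leq CW_nb_nr/E$, so they contribute at most $Cr/E$ to $\int|c|\,\dd\lambda$. Adding the transfers and using $r\leq Ce^{\delta n}$, we find for cycle $n$
\begin{equation}
\int|u|\,\dd\lambda\leq Cb_n,\qquad
\int|c|\,\dd\lambda\leq Ce^{-\eta n/2}.
\end{equation}
Since $|wb|\leq CW_n^{1/2}\leq Cn^2$, the variation of $\chi$ over the cycle is at most $Cn^2e^{-\eta n/2}$. Hence $\chi$ is bounded along the whole curve. By Eqs.~\eqref{eq:cost} and~\eqref{eq:sum}, the total b-length is finite.

The coordinate $v$ is bounded as well. A transfer changes it by at most $\sqrt2\,b^2\int_{I_*}r^{-2}\dd x$, and during a hold $|\dot v|\leq2b/r$. Each cycle thus changes $v$ by $O(b_n^2)$, which is summable.

The curve therefore returns infinitely often to a compact subset of $\{x=x_0\}$ in $\cM_0$. An endpoint in any Hausdorff extension would have to lie in that subset, and then $x$ would tend to $x_0$. This is impossible, because the curve also visits the points $x_n$. Condition (b) is thus necessary, and the Theorem is proved.

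\section{Observers and photons in the T-duality black hole}
\label{sec:tdual}

\subsection{Completeness and tidal forces}

For the lapse~\eqref{eq:fT}, $K$ is bounded, $r'=1$ and
\begin{equation}
w=\frac{M(r^2-2\lz^2)}{(r^2+\lz^2)^{5/2}},\qquad
|w|\leq\frac1{L^2},\qquad L^2=\frac{\lz^3}{2M},
\end{equation}
where $L$ is the de Sitter radius of the core. The Theorem applies with bounded $W$. The spacetime $\cM$ is therefore b-complete, whether it has two horizons, one degenerate horizon or none. By Sec.~\ref{sec:observers}, all its timelike, null and spacelike geodesics are complete, and so are all observers of bounded acceleration.

The proof also gives a quantitative statement. Equation~\eqref{eq:ineq} implies, along every curve,
\begin{equation}
|h|+L|\xi|\leq\bigl(|h|+L|\xi|\bigr)_{s=0}\;e^{s/L}.
\label{eq:growth}
\end{equation}
This bounds the radius and the Killing energy of every frame vector.

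It also bounds the curvature. Write $Y=r^2$ and $f=1-Y\psi$, with $\psi=2M(Y+\lz^2)^{-3/2}$. The sectional curvatures of the angular, mixed and $Q$ planes are $\psi$, $\psi+Y\psi_Y$ and $\psi+5Y\psi_Y+2Y^2\psi_{YY}$. With $N_{ab}=h_{ac}h^c{}_b=Y\Pi_{ab}$, the Riemann tensor is therefore
\begin{align}
R_{abcd}={}&\psi\,(g_{ac}g_{bd}-g_{ad}g_{bc})\nonumber\\
&+\psi_Y(g_{ac}N_{bd}+g_{bd}N_{ac}-g_{ad}N_{bc}-g_{bc}N_{ad})\nonumber\\
&-(3\psi_Y+2Y\psi_{YY})\,h_{ab}h_{cd}.
\end{align}
Now $\psi\leq L^{-2}$, $|\psi_Y|\leq3/(2L^2\lz^2)$, $|3\psi_Y+2Y\psi_{YY}|\leq3|\psi_Y|$ and $|N_{ab}|\leq|h|^2$. Each frame component obeys
\begin{equation}
|R_{abcd}|\leq\frac1{L^2}\Bigl(1+\frac{11\,|h|^2}{\lz^2}\Bigr).
\label{eq:tidal}
\end{equation}
Tidal forces in a parallel frame thus grow at most like $e^{2s/L}$, however the curve is accelerated.

The exponential in Eq.~\eqref{eq:growth} cannot be replaced by a power. On a nondegenerate outer horizon $f=0$ and $w>0$, and Eq.~\eqref{eq:system} has the solution $u=1$, $c=\chi=0$, $b=w^{-1/2}$, $E\propto e^{\sqrt w\lambda}$. This is a spacelike geodesic, so $\lambda$ is proportional to the b-length.

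\subsection{Massive-photon rays}

The photon rays of Ref.~\cite{Jusufi} follow the Hamiltonian $\mathcal H=\tfrac12(g^{ab}p_ap_b+\mu^2)$ on the surface $\mathcal H=0$, with London mass $\mu^2=3\kappa M\lz^2(r^2+\lz^2)^{-5/2}$ and coupling $\kappa>0$. We allow any positive function $\mu(r)$ that is smooth on $\cM$.

The energy $E$ and the total angular momentum $J$ are conserved, and Eq.~\eqref{eq:alg} gives
\begin{equation}
\Bigl(\frac{\dd r}{\dd\lambda}\Bigr)^2=E^2-f\Bigl(\frac{J^2}{r^2}+\mu^2\Bigr).
\end{equation}
The lapse is negative only between the horizons, so the right-hand side is bounded above. On a finite $\lambda$-interval, $r$ is therefore bounded and $\mu$ lies between positive constants. The ray is timelike, with unit tangent $p/\mu$ and proper time $\dd\tau=\mu\,\dd\lambda$. Its acceleration is minus the part of $\nabla\ln\mu$ orthogonal to the ray, so
\begin{equation}
\mathsf a^2=\frac{\mu'^{\,2}}{\mu^2}\Bigl[f+\Bigl(\frac{\dd r}{\dd\tau}\Bigr)^2\Bigr]
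\end{equation}
is bounded. By Sec.~\ref{sec:observers} the position and momentum converge at any finite $\lambda$, and the Hamiltonian flow continues. All rays are thus complete in $\lambda$, for any $E$ and $J$. No separate treatment of crossing, critical or reflected rays is needed.

\subsection{Uniqueness of the extension}

For the lapse~\eqref{eq:fT} all the charts of Sec.~\ref{sec:geometry} are analytic. This includes the central chart, because $f$ is analytic in $r^2$. The manifold $\cM$ is simply connected, since $Q\times S^2$ is and the added lines have codimension three.

We use two known results. An affine isomorphism between connected open subsets of two simply connected analytic manifolds with complete analytic connections extends to the whole manifolds (Ref.~\cite{KN}, Chap.~VI, Sec.~6). The extension of a local isometry is an isometry, because the metrics are parallel. Hence $\cM$ is the only simply connected, geodesically complete analytic spacetime that contains an open piece of the T-duality metric. Also, a smooth, timelike geodesically complete spacetime has no proper extension with a continuous metric~\cite{MS}. Thus $\cM$ is maximal even among $C^0$ metrics.

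\section{Contrast with other geometries}
\label{sec:contrast}

\emph{Bounded curvature.} If $K$ is bounded on all of $I$, then so is $f''$, by Eq.~\eqref{eq:K}. Hence $|f'|\leq C|x|$ for large $|x|$, and $W$ is bounded by (3). Under (1)--(3), a bounded Kretschmann scalar therefore implies b-completeness of $\cM$. This covers the Hayward~\cite{Hayward} and Dymnikova~\cite{Dymnikova} black holes and the Simpson--Visser black bounce~\cite{SV}. The incompleteness of the Hayward metric found in Ref.~\cite{Zhou} concerns its analytic continuation to negative radius. In $\cM$ the Hayward centre is an ordinary point of a $C^{1,1}$ metric, which is not analytic there.

\emph{Schwarzschild spacetime.} Condition (a) fails. The arguments of Sec.~\ref{sec:suff} still apply to curves on which $r$ has a positive lower bound, since $w=M/r^3$ is bounded there. Every curve of finite b-length without an endpoint in the Kruskal manifold therefore has $\inf r=0$.

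\emph{The threshold.} For $r=x$, a regular centre and $f=\pm r^2(\ln r)^\beta$ at large $r$, condition (b) holds exactly when $\beta\leq2$.

\emph{An oscillating lapse.} Let $f_{\rm T}$ be the lapse~\eqref{eq:fT}, keep $r=x$, and put
\begin{equation}
f=f_{\rm T}+\zeta(r)\,r^{-j}\sin\bigl(r^{j+3}\bigr),\qquad j\geq1 .
\label{eq:osc}
\end{equation}
Here $\zeta$ is a smooth cutoff with values in $[0,1]$, equal to $0$ for $r\leq R$ and to $1$ for $r\geq R+1$. We take $R$ so large that $f>0$ for $r\geq R$. Then $W(X)$ is comparable to $X$, so no extension is b-complete.

Nevertheless, $f$ is bounded. On a geodesic, $\dot r^2=E^2+f[g(T,T)-J^2/r^2]$ is bounded for $r\geq R$. On an accelerated observer, the energy $E=-g(\xi,T)$ obeys $|\dd E/\dd\tau|\leq\mathsf a\,(E^2-f)^{1/2}$, and $|\dd r/\dd\tau|\leq|E|$ for $r\geq R$. For geodesics and for bounded $\mathsf a$, the radius is thus bounded on finite parameter intervals, and the Lemma gives completeness. Within our class, b-completeness is therefore strictly stronger than both of these notions. Table~\ref{tab:compare} collects the examples.

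\begin{table*}[t]
\caption{Completeness of the maximal extension. The last three columns refer to geodesics, to observers of bounded acceleration and to arbitrary curves.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lccccc}
& $K$ at the centre & $w$ at infinity & Geodesics & Bounded acceleration & b-complete\\
\hline
T-duality, any $M>0$ & bounded & bounded & yes & yes & yes\\
Hayward, Dymnikova & bounded & bounded & yes & yes & yes\\
Simpson--Visser bounce & no centre & bounded & yes & yes & yes\\
Oscillating lapse~\eqref{eq:osc} & bounded & amplitude $\propto r$ & yes & yes & no\\
Schwarzschild & unbounded & bounded & no & no & no\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Conclusions}
\label{sec:conclusions}

We have determined when a static, spherically symmetric metric with linearly growing areal radius is singularity-free in the sense of Schmidt. The curvature must be bounded at the centre, and $f'/r$ must grow slowly enough for the integral~\eqref{eq:criterion} to diverge. The number and multiplicity of the horizons play no role. Both directions of the proof rest on the linear system~\eqref{eq:transport}. It limits the growth rate of a parallel frame to order $\sqrt W$, and the cycles of Sec.~\ref{sec:nec} show that this rate can be attained.

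The T-duality black hole meets the criterion for every mass. The completeness of radial observers and rays found in Refs.~\cite{JN,Jusufi} is thereby extended to arbitrary curves, on a unique and inextendible analytic spacetime. Tidal forces obey the bound~\eqref{eq:tidal}, and photons with a London mass are complete for all angular momenta. Analyticity is needed for the uniqueness of the extension, but not for its completeness.

These results concern exact static backgrounds. They do not address mass inflation at an inner horizon~\cite{PI}, and they do not restore global hyperbolicity. The London profile remains a prescribed input. The criterion does not cover accumulating horizons or ends that violate (3), such as cylindrical ones. The curve of Sec.~\ref{sec:nec} has spacelike segments, and we have not determined the criterion when only causal curves are admitted.

Natural next steps are that causal criterion, the treatment of cylindrical ends, and rotating metrics with a principal tensor, for which the ring requires a separate analysis.

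\end{document}
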